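\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Gs}{{\Gamma^*}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tGa}{\widetilde{\Gamma}}

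\begin{document}

\title[Connected components of lattices in Lie groups]{Model theoretic connected components \\ of lattices in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lattices $\Gamma$ in connected Lie groups for which the components $\Gs^{00}_A$ and $\Gs^{\infty}_A$ agree in every expansion and over every parameter set. Let $G$ be the ambient group modulo its amenable radical, and name all subsets of $\Gamma$. If $\Gamma$ projects discretely to a rank one factor of $G$, the two components differ. Otherwise we compute $\Gs/\Gs^{\infty}_\emptyset$: it is the Bohr compactification of the natural central extension of $\Gamma$ by $\pi_1(G)$, divided by the image of $\pi_1(G)$. The components then agree in all expansions exactly when this image is finite. For higher rank lattices of Hermitian type, this is Deligne's failure of residual finiteness.
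\end{abstract}

\maketitle

\section{Introduction}

Let $(\Gamma,\cdot,\ldots)$ be a countable group with arbitrary further first order structure. We write $\Gs$ for a $\kappa$-saturated and strongly $\kappa$-homogeneous elementary extension, where $\kappa$ is large; \emph{small} and \emph{bounded} mean less than $\kappa$. A small set $A\subset\Gs$ gives three normal subgroups $\Gs^{\infty}_A\subseteq\Gs^{00}_A\subseteq\Gs^0_A$:
\begin{itemize}
\item $\Gs^0_A$ is the intersection of the $A$-definable subgroups of finite index,
\item $\Gs^{00}_A$ is the least $A$-type-definable subgroup of bounded index,
\item $\Gs^{\infty}_A$, often written $\Gs^{000}_A$, is the least $\Aut(\Gs/A)$-invariant subgroup of bounded index.
\end{itemize}
The \emph{full structure} on $\Gamma$ has a predicate for every subset of every $\Gamma^n$. In the full structure, $\Gs/\Gs^{00}_\emptyset$ is the Bohr compactification $b\Gamma$. The quotient $\Gs/\Gs^{\infty}_\emptyset$ is a finer invariant of $\Gamma$, called the weak Bohr compactification in \cite{hkp}.

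Bowler, Chen and Gismatullin \cite{bcg} studied these components for finitely generated nilpotent groups. They described $\Gs^0$ and found expansions in which $\Gs^{00}_\emptyset$ is smaller. The other inclusion is harder to understand. Conversano and Pillay \cite{cp} gave the first group for which it is strict. Gismatullin and Krupi\'nski \cite{gk} produced many more from $2$-cocycles with finite image, and showed that it is strict for nonabelian free groups with the full structure. On the other side, equality holds for Chevalley groups over infinite fields \cite{abs}, and over models for definably amenable groups \cite{mw,kp2}. There are general descriptions of $\Gs/\Gs^\infty$ through Ellis groups \cite{kp1} and quasi-homomorphisms \cite{hr}, but they are hard to evaluate for a given non-amenable group.

Finitely generated torsion-free nilpotent groups are the lattices in simply connected nilpotent Lie groups. In this paper we treat lattices in all connected Lie groups. We work in the following setting.
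\begin{quote}
$G$ is a connected semisimple Lie group, possibly trivial, with trivial centre and no compact factors. $\Gamma$ is a countable group, and $q\colon\Gamma\to G$ is a homomorphism whose kernel is amenable and whose image is a lattice.
\end{quote}
A lattice in a connected Lie group $L$ is of this form, with $G$ the quotient of $L$ by its amenable radical; this follows from the theorems of Auslander and Borel \cite[Chapters V and VIII]{rag}. We say that $\Gamma$ \emph{has a rank one factor} if $q(\Gamma)$ projects discretely to a simple factor of $G$ of real rank one. Let $\tG$ be the universal cover of $G$ and let $Z=\pi_1(G)$ be its centre. Then
\[\tGa=\{(\gamma,g)\in\Gamma\times\tG : g \text{ lies over } q(\gamma)\}\]
is a central extension of $\Gamma$ by $Z$. Let $\tau\colon\tGa\to b\tGa$ be its Bohr compactification.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $\Gamma$ has a rank one factor, then $\Gs^{\infty}_\emptyset\ne\Gs^{00}_\emptyset$ in the full structure.
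\item If $\Gamma$ has no rank one factor, then in the full structure there are group isomorphisms
\[\Gs/\Gs^{\infty}_\emptyset\cong b\tGa/\tau(Z),\qquad \Gs^{00}_\emptyset/\Gs^{\infty}_\emptyset\cong\overline{\tau(Z)}/\tau(Z).\]
\item If $\Gamma$ has no rank one factor and $\tau(Z)$ is finite, then $\Gs^{\infty}_A=\Gs^{00}_A$ for every expansion of $\Gamma$ and every small $A\subset\Gs$.
\end{enumerate}
\end{theorem}

No compact group is countably infinite, so we obtain a classification.

\begin{corollary}\label{cor:class}
The equality $\Gs^{\infty}_A=\Gs^{00}_A$ holds for all expansions and all small $A$ if and only if $\Gamma$ has no rank one factor and $\tau(Z)$ is finite.
\end{corollary}

Thus, in the absence of rank one factors, the topology of $G$ is the only source of a difference between the two components. Part (2) computes the weak Bohr compactification also when it is not Hausdorff. For instance, the preimage of $\Sp_{2n}(\Z)$, $n\geq2$, in the universal cover of $\Sp_{2n}(\R)$ has $\Gs^{00}_\emptyset/\Gs^{\infty}_\emptyset\cong b\Z/\Z$. For $\Sp_{2n}(\Z)$ itself the components always agree, and this statement is equivalent to the existence of a finite index subgroup of $Z$ that dies in all finite quotients of $\tGa$, which is a theorem of Deligne \cite{del}.

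Part (1) is a short consequence of known results, and the case $G=1$ of part (3) is essentially contained in \cite{mw,kp2,hkp}. The homomorphism in part (2) is built from a cocycle with finite image, as in \cite{gk}. The main work is to show that its kernel is no larger than $\Gs^\infty_\emptyset$. There is no invariant mean to use, and bounded generation is not available either, since it fails for cocompact lattices in $G$ \cite{crrz}.

Our proof follows the pattern of Bogolyubov's lemma, with the invariant mean replaced by a family of measures indexed by the Furstenberg boundary of $G$. Boundary theory has been used for product sets by Bj\"orklund and Fish \cite{bf}. Together with Mautner's lemma, it is also the basis of the work on bounded cohomology and uniform stability of lattices in \cite{bm,glmr}. In section 4 we use the idea that relations between commonly contracted root groups determine $G$ up to a central extension. This comes from Steinberg \cite{st}, and it was brought into the study of Weyl chamber flows by Damjanovi\'c and Katok \cite{dk} and Vinhage \cite{vin}.

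Section 2 contains the model theoretic preliminaries and section 3 those on Lie groups. In section 4 we show that equivariant Hilbert--Schmidt kernels on the boundary come from finite dimensional representations of $\tGa$. In section 5 we apply this to thick sets. In section 6 we prove Theorem \ref{thm:main} and give examples.

\section{Basic results}

A subset $P$ of a group is \emph{$n$-thick} if $P=P^{-1}$ and among any $n$ elements $g_1,\dots,g_n$ there are $i<j$ with $g_i^{-1}g_j\in P$. It is \emph{thick} if it is $n$-thick for some $n$. An $n$-thick set contains $1$, and $n$ of its left translates cover the group. Thick sets are closed under finite intersections. We write $P^k$ for the set of products of $k$ elements of $P$. If $X_A$ denotes the intersection of the $A$-definable thick subsets $P$ of $\Gs$, then by compactness
\begin{equation}\label{eq:X}
X_A^k=\bigcap_P P^k .
\end{equation}

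In the full structure, the type of $g\in\Gs$ is an ultrafilter on $\Gamma$. For a map $f$ from $\Gamma$ to a compact Hausdorff space, let $f^*(g)$ be the limit of $f$ along this ultrafilter. The map $f^*$ is invariant under automorphisms, and its image is $\overline{f(\Gamma)}$.

\begin{fact}\label{fact:known}
\begin{enumerate}
\item $\Gs^\infty_A$ is generated by $X_A$ \cite{modcon}.
\item If $\Gs^\infty_A$ is type-definable, then it equals $X_A^k$ for some $k$ \cite{new}.
\item In the full structure, the extension $\Gs\to b\Gamma$ of the canonical map $\Gamma\to b\Gamma$ is a surjective homomorphism with kernel $\Gs^{00}_\emptyset$ \cite{gpp}.
\end{enumerate}
\end{fact}

A \emph{Bohr neighbourhood} in an abstract group $H$ is the preimage of a neighbourhood of $1$ in $bH$. An example is $\{h:\|\pi(h)-1\|<1/2\}$, for a finite dimensional unitary representation $\pi$. If $N$ is normal in $H$, then $b(H/N)=bH/\overline N$, and $O\overline N=ON$ for every open $O\subseteq bH$. Hence surjective homomorphisms send Bohr neighbourhoods to Bohr neighbourhoods.

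The Bohr neighbourhoods that we find later need not be definable. The next lemma makes this harmless.

\begin{lemma}\label{lem:neumann}
Let $\Sigma$ be a group of automorphisms of a group $H$, and let $Q\subseteq H$ be a $\Sigma$-invariant set containing a Bohr neighbourhood. Then $Q^2$ contains a $\Sigma$-invariant subgroup of index at most $2^{\aleph_0}$.
\end{lemma}
\begin{proof}
Let $Q$ contain the preimage of an open neighbourhood $O$ of $1$ in $bH$. Choose a continuous symmetric class function $f\geq0$ on $bH$, supported in $O$, with integral $1$. Expand it in irreducible characters, $f=\sum c_\rho\chi_\rho$. The $c_\rho$ are real and square summable, and the trivial representation has coefficient $1$. The group $\Sigma$ acts on $bH$ and on its dual, and for $\sigma\in\Sigma$ we have the uniformly convergent expansion
\begin{equation}\label{eq:conv}
f*(f\circ\sigma^{-1})=\sum_\rho c_\rho\, c_{\sigma^{-1}\rho}\,\frac{\chi_\rho}{\dim\rho}.
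\end{equation}
Fix $\delta<1/(2\|f\|_2)$ and a finite set $F$, containing the trivial representation, with $\sum_{\rho\notin F}c_\rho^2\leq\delta^2$. Let $F_0$ consist of the elements of $F$ with finite $\Sigma$-orbit. The pointwise stabilizer of $F_0$ has finite index in $\Sigma$. By Neumann's separation lemma it contains some $\sigma$ with $\sigma(F\setminus F_0)\cap F=\emptyset$. Then each $\rho\notin F_0$ has $\rho\notin F$ or $\sigma^{-1}\rho\notin F$. So these $\rho$ contribute at most $2\delta\|f\|_2<1$ to \eqref{eq:conv} in absolute value.

Let $N\leq H$ be the common kernel of the finitely many representations in $\Sigma F_0$. It is $\Sigma$-invariant, of index at most $2^{\aleph_0}$. At a point $g\in N$, the terms with $\rho\in F_0$ add up to $\sum_{F_0}c_\rho^2\geq1$. Hence \eqref{eq:conv} is nonzero at $g$, and the image of $g$ lies in $O\cdot\sigma(O)$. As $H$ is dense in $bH$, we get $g\in Q\cdot\sigma(Q)=Q^2$.
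\end{proof}

A \emph{homogeneous quasimorphism} is a map $f\colon\Gamma\to\R$ such that $f(\gamma\delta)-f(\gamma)-f(\delta)$ is bounded and $f(\gamma^m)=mf(\gamma)$ for $m\in\Z$. The following is a form of the obstruction found in \cite{gk}.

\begin{lemma}\label{lem:qm}
If $\Gs^\infty_\emptyset=\Gs^{00}_\emptyset$ in the full structure, then every homogeneous quasimorphism on $\Gamma$ is a homomorphism.
\end{lemma}
\begin{proof}
By Fact \ref{fact:known}(2), $\Gs^{00}_\emptyset=X_\emptyset^k$ for some $k$. Scale $f$ so that $|f(\gamma\delta)-f(\gamma)-f(\delta)|\leq1$, and put $\phi=e^{i\varepsilon f}$, where $k\varepsilon>0$ is small. The set $P=\{\gamma:|\phi(\gamma)-1|\leq2\varepsilon\}$ is thick by the pigeonhole principle, and $|\phi-1|\leq3k\varepsilon$ on $P^k$. By Fact \ref{fact:known}(3) and compactness, $P^k$ contains a Bohr neighbourhood. So $\phi$ changes by $O(k\varepsilon)$ under translation by this neighbourhood. A partition of unity now gives a continuous $\psi\colon b\Gamma\to\T$ within $O(k\varepsilon)$ of $\phi$ on $\Gamma$, where $\T$ is the unit circle. It is multiplicative up to $O(k\varepsilon)$, so by Kazhdan's theorem on approximate representations of amenable groups \cite{kaz} it is within $O(k\varepsilon)$ of a character $\chi$.

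The function $\phi\overline\chi$ maps each cyclic subgroup of $\Gamma$ onto a subgroup of $\T$ that lies close to $1$. Hence $\phi=\chi$, so $\varepsilon(f(\gamma\delta)-f(\gamma)-f(\delta))\in2\pi\Z$, and $f$ is a homomorphism.
\end{proof}

\section{Unipotent length and ergodicity}

Let $D$ be a maximal connected $\R$-split torus of $G$. For a restricted root $\alpha$ put $U_\alpha=\exp(\mathfrak g_\alpha+\mathfrak g_{2\alpha})$, and for $a\in D$ write $\alpha(a)$ for $\alpha(\log a)$. Fix a system of positive roots. Let $N^+$ and $N^-$ be generated by the positive and the negative root groups. We identify $D$ and $N^\pm$ with their connected lifts to $\tG$.

As $G$ has no compact factors, the Lie algebras of $N^\pm$ generate that of $G$. Hence $N^\pm$ generate $\tG$, and for large $j$ the product map
\begin{equation}\label{eq:prod}
(N^+\times N^-)^j\longrightarrow\tG
\end{equation}
is a submersion at some point. Let $\ell(g)$ be the least $j$ with $g\in(N^+N^-)^j$. Then $\ell(gh)\leq\ell(g)+\ell(h)$ and $\ell(g^{-1})\leq\ell(g)+1$. The group $\tGa$ acts on $\tG$ through its second coordinate, and we evaluate $\ell$ on $\tGa$ in the same way.

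\begin{lemma}\label{lem:length}
\begin{enumerate}
\item $\ell$ is bounded on compact sets and on $D$.
\item There is $\ell_0$ such that every coset of $Z$ in $\tG$ contains an element with $\ell\leq\ell_0$. In particular $\ell(hgh^{-1})\leq\ell(g)+2\ell_0+1$.
\item For each $j$, only finitely many $z\in Z$ have $\ell(z)\leq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ By \eqref{eq:prod}, $\ell$ is bounded on a nonempty open set, hence on compact sets. Let $w\in\tG$ represent the reflection in a simple root $\alpha$. Since $D$ normalizes $N^\pm$, we have $\ell(awa^{-1}w^{-1})\leq2\ell(w)+1$ for all $a\in D$. These commutators fill the one-parameter group through the coroot of $\alpha$, and $D$ is the product of these finitely many groups.

$(2)$ follows from $(1)$ and the Cartan decomposition, as the maximal compact subgroup of $G$ is the image of a compact subset of $\tG$.

$(3)$ The group $G$ is linear. The tuples in $(N^+\times N^-)^j$ whose product in $G$ is $1$ form a real algebraic set. It has finitely many connected components, and on each of them the product in $\tG$ is constant.
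\end{proof}

We shall often use Mautner's lemma: in a continuous unitary representation of $DN^+$ or of $DN^-$, a vector fixed by $D$ is fixed by the whole group.

\begin{lemma}\label{lem:erg}
If $\Gamma$ has no rank one factor, then every closed connected subgroup $D'\leq D$ of codimension at most one acts ergodically on $q(\Gamma)\backslash G$.
\end{lemma}
\begin{proof}
Write $G=\prod G_i$, where $\Gamma_i=q(\Gamma)\cap G_i$ is an irreducible lattice in $G_i$ and $\prod\Gamma_i$ has finite index in $q(\Gamma)$ \cite[5.22]{rag}. Each $G_i$ has real rank at least two, so $D'\cap G_i$ is not compact. By Moore's theorem \cite[2.2.6]{zim} it acts ergodically on $\Gamma_i\backslash G_i$. Hence $D'$ is ergodic on $\prod\Gamma_i\backslash G_i$, which covers $q(\Gamma)\backslash G$.
\end{proof}

\section{Equivariant kernels on the boundary}

In this section and the next, $\Gamma$ has no rank one factor. An operator $e$ on $\Hc=L^2(G,\C^d)$ \emph{covers} a translation $t$ of $G$ if $(e\psi)(x)=u(x)\psi(t(x))$ for some measurable $u\colon G\to\mathrm U(d)$. A representation of $\Gamma$ covers left translations if each $\gamma$ covers $x\mapsto q(\gamma)^{-1}x$. A representation of a subgroup of $\tG$ covers right translations if each $g$ covers $x\mapsto xg$.

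\begin{proposition}\label{prop:glue}
Let $\Gamma$ act unitarily on $\Hc$, covering left translations. Let $\rho^\pm$ be continuous unitary representations of $DN^\pm$ on $\Hc$ which cover right translations, commute with $\Gamma$ and agree on $D$. Then there is a continuous unitary representation $\rho$ of $\tG$ on $\Hc$ which covers right translations, commutes with $\Gamma$ and agrees with $\rho^\pm$ on $N^\pm$.
\end{proposition}
\begin{proof}
We may assume $G\ne1$, so that $G$ has real rank at least two. Let $\Ec$ be the group of unitaries that commute with $\Gamma$ and cover a right translation $x\mapsto xg$, and let $p\colon\Ec\to G$ record $g$. Give $\Ec$ the topology induced from $G\times\mathrm U(\Hc)$, with the strong topology on the second factor. The kernel $\Uc$ of $p$ is the unitary group of the algebra $\Mc$ of bounded measurable functions $G\to M_d(\C)$ that commute with $\Gamma$. For $m\in\Mc$ the function $\tr m$ is $q(\Gamma)$-invariant, so we may put
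\[\|m\|_2^2=\int_{q(\Gamma)\backslash G}\tr(m^*m).\]
This norm is invariant under conjugation by $\Ec$, and on bounded sets it induces the strong topology. A hat will denote the image under $\rho^\pm$, as in $\hat a$, $\hat D$, $\hat U_\alpha$, and we put $\hat N=\rho^+(N^+)$.

\emph{Step 1: reduction to the irreducible case.} Let $D'$ be as in Lemma \ref{lem:erg}, and let $\Mc^{D'}$ be the commutant of $\hat D'$ in $\Mc$. For $m,m'\in\Mc^{D'}$ the function $\tr(m^*m')$ is constant by ergodicity. So $\dim\Mc^{D'}\leq d^2$. The projections in $\Mc^D$ have constant rank, and they commute with $\rho^\pm$ by Mautner's lemma. Writing $1$ as a sum of minimal projections of $\Mc^D$, we may therefore assume that $\Mc^D=\C$.

The connected abelian group $D$ acts continuously on the finite dimensional C*-algebra $\Mc^{D'}$, and it fixes only the scalars. It fixes the centre pointwise, so $\Mc^{D'}$ is a matrix algebra $M_r(\C)$. The image of $D$ lies in a maximal torus of $\mathrm{PU}(r)$, which fixes a maximal abelian subalgebra. Hence $r=1$, that is
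\begin{equation}\label{eq:scalar}
\Mc^{D'}=\C\quad\text{for every such }D'.
\end{equation}

\emph{Step 2: contraction groups.} For $a\in D$ consider the subgroup
\[C(a)=\{e\in\Ec:\hat a^je\hat a^{-j}\to1\text{ as }j\to\infty\}.\]
If $c\in C(a)\cap\Uc$, then $\|c-1\|_2=\|\hat a^jc\hat a^{-j}-1\|_2\to0$. So $p$ is injective on $C(a)$. The image $p(C(a))$ lies in the contraction group of $a$ in $G$, which is generated by the $U_\beta$ with $\beta(a)<0$. For these $\beta$ we have $\hat U_\beta\subseteq C(a)$. It follows that
\[C(a)=\langle\hat U_\beta:\beta(a)<0\rangle.\]
In particular $\hat N=C(b)$ for some regular $b\in D$.

Let $\Nc$ be the normalizer of $\T\hat D$ in $\Ec$. If $n\in\Nc$, then $p(n)$ lies in the normalizer $N_G(D)$, and $nC(a)n^{-1}=C(p(n)ap(n)^{-1})$. Consequently, for every root $\alpha$,
\begin{equation}\label{eq:sign}
n^{-1}\hat U_\alpha n\subseteq\hat N\quad\text{or}\quad n^{-1}\hat U_{-\alpha}n\subseteq\hat N.
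\end{equation}
If $c\in\Nc\cap\Uc$, then $\hat ac\hat a^{-1}=\chi(a)c$ for a continuous character $\chi$ of $D$. Its kernel has codimension at most one, so \eqref{eq:scalar} gives $\Nc\cap\Uc=\T$.

\emph{Step 3: rank one subgroups.} For a simple root $\alpha$, let $\hat L_\alpha$ be generated by $\T$, $\hat D$, $\hat U_\alpha$ and $\hat U_{-\alpha}$. It commutes with $\hat a$ whenever $\alpha(a)=0$. By \eqref{eq:scalar}, $\hat L_\alpha\cap\Uc=\T$. Hence every $e\in\hat L_\alpha$ with $p(e)\in N_G(D)$ belongs to $\Nc$.

Choose $a\in D$ with $\alpha(a)=0$ and $\beta(a)<0$ for all other simple roots $\beta$. Then $\hat L_\alpha$ normalizes $C(a)$, and $\hat N=\hat U_\alpha C(a)$ because $p$ is injective on $\hat N$. By the Bruhat decomposition, the centralizer of $a$ in $G$ lies in $U_\alpha N_G(D)U_\alpha$. Multiplying on the right by the reflection in $\alpha$, we see that it also lies in $U_\alpha N_G(D)U_{-\alpha}$. This centralizer contains $p(\hat L_\alpha)$. So $\hat L_\alpha\subseteq\hat U_\alpha\Nc\hat U_{\pm\alpha}$ for both choices of sign. Given $n\in\Nc$, choose the sign by \eqref{eq:sign}. Then
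\begin{equation}\label{eq:bruhat}
\hat L_\alpha\hat Nn\hat N=C(a)\hat L_\alpha n\hat N\subseteq C(a)\hat U_\alpha\Nc\hat U_{\pm\alpha}n\hat N\subseteq\hat N\Nc\hat N.
\end{equation}

\emph{Step 4: the kernel is scalar.} Let $\hat G$ be generated by $\hat N$ and the groups $\hat L_\alpha$, for $\alpha$ simple. It contains elements of $\Nc$ over all simple reflections, hence one over the longest element of the Weyl group. This element conjugates $\hat N$ to $\rho^-(N^-)$. So $\rho^-(N^-)\subseteq\hat G$ and $p(\hat G)=G$.

By \eqref{eq:bruhat}, $\hat G\subseteq\hat N\Nc\hat N$. Suppose $c=unu'\in\Uc$, with $u,u'\in\hat N$ and $n\in\Nc$. Then $p(n)=p(u'u)^{-1}$ lies in $N^+\cap N_G(D)=1$. So $u'u=1$ and $n\in\Nc\cap\Uc=\T$, whence $c\in\T$. Thus $p$ induces an isomorphism $\hat G/\T\to G$.

\emph{Step 5: lifting.} The inverse of this isomorphism is a projective unitary representation of $G$ which is continuous on $N^\pm$. The map \eqref{eq:prod} has a continuous local section, so this projective representation is continuous on an open set, and hence everywhere. By Bargmann's theorem \cite{bar} it lifts to a continuous unitary representation $\rho$ of $\tG$, with values in $\hat G$. On $N^\pm$ the representations $\rho$ and $\rho^\pm$ differ by a continuous character. It is invariant under conjugation by $D$, so it is trivial.
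\end{proof}

Let $B$ be the Furstenberg boundary of $G$, that is, its quotient by a minimal parabolic subgroup. Let $\xi^\pm\in B$ be the points fixed by $DN^\pm$. The map $g\mapsto(g\xi^-,g\xi^+)$ sends the Haar measure class to the Lebesgue measure class of $B\times B$.

Consider a measurable field $(H_\xi)_{\xi\in B}$ of separable Hilbert spaces, with a measurable action of $\Gamma$ by unitaries $\gamma\colon H_\xi\to H_{q(\gamma)\xi}$. By an \emph{equivariant kernel} we mean a measurable field of Hilbert--Schmidt operators $K_{\eta,\xi}\colon H_\xi\to H_\eta$, of bounded Hilbert--Schmidt norm, such that $\gamma K_{\eta,\xi}\gamma^{-1}=K_{q(\gamma)\eta,q(\gamma)\xi}$ almost everywhere. For $g$ in $G$ or $\tG$ we put
\[H^\pm_g=H_{g\xi^\pm},\qquad K_g=K_{g\xi^-,g\xi^+}\colon H^+_g\to H^-_g.\]
The group $\tGa$ acts on the field through $\Gamma$.

\begin{theorem}\label{thm:kernel}
For every equivariant kernel there are a unitary representation $\pi$ of $\tGa$ on a Hilbert space $V$, a positive Hilbert--Schmidt operator $\Lambda$ on $V$ commuting with $\pi$, and measurable fields of isometries $J^\pm_g\colon V\to H^\pm_g$, $g\in\tG$, with the following properties. For each $\gamma\in\tGa$ and $n\in N^\pm$, and for almost all $g$,
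\[K_g=J^-_g\Lambda(J^+_g)^*,\qquad J^\pm_{\gamma g}\pi(\gamma)=\gamma J^\pm_g,\qquad J^\pm_{gn}=J^\pm_g.\]
\end{theorem}
\begin{proof}
Consider the $\Gamma$-equivariant fields of Hilbert--Schmidt operators on $H^+_g$ whose norm is square integrable over $q(\Gamma)\backslash G$. They form a separable Hilbert space, on which $DN^+$ acts by right translation. This unitary representation is measurable, hence continuous. The field $K_g^*K_g$ is a $D$-fixed vector, so it is fixed by $N^+$. In the same way $K_gK_g^*$ is fixed by $DN^-$. By Lemma \ref{lem:erg}, the singular values of $K_g$ and their multiplicities are almost everywhere constant.

Fix a singular value $\lambda>0$, of multiplicity $d$. Let $E^+_g$ and $E^-_g$ be the $\lambda^2$-eigenspaces of $K_g^*K_g$ and $K_gK_g^*$. Then $DN^\pm$ acts by right translation on the space $L^2(G,E^\pm)$ of all square integrable sections of $E^\pm$, commuting with the natural action of $\Gamma$. The field $\lambda^{-1}K_g$ identifies these two spaces, compatibly with $\Gamma$ and $D$. After a measurable choice of bases, Proposition \ref{prop:glue} applies. It gives a representation $\rho$ of $\tG$ on $L^2(G,E^+)$.

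Since $\rho$ covers the transitive action of $\tG$ on $G=Z\backslash\tG$, Mackey's imprimitivity theorem \cite{mac} shows that it is induced from $Z$. This means that there are unitaries $J^+_g\colon\C^d\to E^+_g$, measurable in $g\in\tG$, such that when sections are written as $J^+_g\psi(g)$, the operators $\rho(x)$ act on $\psi$ by right translation. Put $J^-_g=\lambda^{-1}K_gJ^+_g$. The equalities $\rho=\rho^\pm$ on $N^\pm$ say that $J^\pm_{gn}=J^\pm_g$.

For $\gamma\in\tGa$ consider the matrix $(J^+_{\gamma g})^*\gamma J^+_g$. As $\Gamma$ commutes with $\rho$, this function of $g$ is invariant under right translations. So it is almost everywhere equal to a constant $\pi_\lambda(\gamma)$, and $\pi_\lambda$ is a unitary representation. Take the direct sum over all $\lambda$, with $\Lambda$ acting as $\lambda$ on the corresponding summand.
\end{proof}

\section{Thick sets in lattices}

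We now show that a bounded power of a thick set contains every element which lifts to an element of $\tGa$ that is both short and close to $1$ in a suitable representation.

\begin{theorem}\label{thm:thick}
For every $j$ there is $k=k(G,j)$ with the following property. For every $n$-thick $P\subseteq\Gamma$ there is a unitary representation $\pi$ of $\tGa$, of dimension at most $4n^4$, such that $P^k$ contains the image of
\[\{\gamma\in\tGa:\ell(\gamma)\leq j,\ \|\pi(\gamma)-1\|\leq1/2\}.\]
\end{theorem}
\begin{proof}
Let $\Omega$ be the Stone space of the countable Boolean algebra generated by the left translates of $P$. It is a compact metrizable $\Gamma$-space. Write $[Y]$ for the clopen set given by $Y$, and fix $F\subseteq\Gamma$ with $|F|\leq n$ and $FP=\Gamma$. The set
\[\Delta=\bigcup_{\delta\in\Gamma}[\delta P]\times[\delta P]\]
is an open, symmetric, $\Gamma$-invariant relation on $\Omega$. Let $\Delta^r$ be its $r$-fold composite. For $f,\gamma\in\Gamma$ we have
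\begin{equation}\label{eq:chain}
x\in[fP]\text{ and }(x,\gamma x)\in\Delta^r\quad\Longrightarrow\quad f^{-1}\gamma f\in P^{2r+2}.
\end{equation}
Indeed, a chain from $x$ to $\gamma x$ gives a list $fP,\delta_1P,\dots,\delta_rP,\gamma fP$ in which consecutive sets meet. If $\delta P$ meets $\delta'P$, then $\delta^{-1}\delta'\in P^2$.

\emph{The kernel.} Since $\ker q$ is amenable, the $(\ker q)$-invariant probability measures on $\Omega$ form a nonempty compact convex $q(\Gamma)$-space. The action of $q(\Gamma)$ on $B$ is amenable \cite[4.3.7]{zim}. So there is a measurable $\Gamma$-equivariant map $\xi\mapsto\mu_\xi$ from $B$ to the probability measures on $\Omega$. Put $H_\xi=L^2(\Omega,\mu_\xi)$, with $(\gamma\psi)(x)=\psi(\gamma^{-1}x)$. Let $K_{\eta,\xi}$ be the integral operator whose kernel is the indicator function of $\Delta$. This is an equivariant kernel of Hilbert--Schmidt norm at most $1$. Take $V,\pi,\Lambda,J^\pm$ from Theorem \ref{thm:kernel}, and write $J=J^+$.

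For almost all $(\eta,\xi)$ we have $\|\Lambda\|=\|K_{\eta,\xi}\|\geq(\mu_\eta\times\mu_\xi)(\Delta)$. Integrate both variables against a probability measure in the Lebesgue class. This gives $\|\Lambda\|\geq(\mu\times\mu)(\Delta)$ for a single probability measure $\mu$ on $\Omega$. The sets $[fP]$, $f\in F$, cover $\Omega$, so the Cauchy--Schwarz inequality gives $(\mu\times\mu)(\Delta)\geq1/n$. Thus
\begin{equation}\label{eq:bounds}
\|\Lambda\|\geq1/n,\qquad\tr\Lambda^2\leq1.
\end{equation}
Let $e$ be the spectral projection of $\Lambda$ for $[1/(2n^2),\infty)$. It commutes with $\pi$ and has rank at most $4n^4$. We shall show that the restriction of $\pi$ to $eV$ is as required.

\emph{Paths.} Put $j'=j+2\ell_0+1$, and fix a compact neighbourhood $O$ of $1$ in $\tG$. By Lemma \ref{lem:length} there is $m\geq2$, depending only on $G$ and $j$, such that
\begin{equation}\label{eq:m}
\ell(o)\leq m\quad\text{and}\quad\ell(o^{-1}g^{-1}hg)\leq m
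\end{equation}
whenever $o\in O$, $g,h\in\tG$ and $\ell(h)\leq j'$. Consider the Hilbert--Schmidt operators
\[R(g',g)=J_{g'}\Lambda^{2m}J_g^*\colon H^+_g\to H^+_{g'}.\]
Call $(g,g')$ \emph{good} if the integral kernel of $R(g',g)$ vanishes almost everywhere outside $\Delta^{2m}$.

Let $w=u_1\cdots u_{2m}$, with the $u_i$ alternately in $N^+$ and $N^-$, and put $g_i=gu_1\cdots u_i$. For almost all $g$ we have $J^+_{g_1}=J^+_g$ and $J^-_{g_2}=J^-_{g_1}$. Hence $K_{g_2}^*K_{g_1}=J_{g_2}\Lambda^2J_g^*$. Continuing in this way,
\[R(gw,g)=K_{g_{2m}}^*K_{g_{2m-1}}\cdots K_{g_2}^*K_{g_1}.\]
Each factor on the right has the indicator of $\Delta$ as its integral kernel. So $(g,gw)$ is good for almost all $g$. By Fubini's theorem, almost every pair $(g,g')$ with $\ell(g^{-1}g')\leq m$ is good.

By \eqref{eq:m} and the countability of $\tGa$, we can now fix $g\in\tG$ and $g'\in gO$ such that for every $\gamma\in\tGa$ with $\ell(\gamma)\leq j'$, the pairs $(g,g')$ and $(g',\gamma g)$ are good and $J_{\gamma g}\pi(\gamma)=\gamma J_g$. With $r=4m$, these $\gamma$ satisfy
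\begin{equation}\label{eq:loop}
\gamma^{-1}R(\gamma g,g')R(g',g)=J_g\pi(\gamma)^{-1}\Lambda^rJ_g^*.
\end{equation}

\emph{The trace.} For $f\in F$ let $M_f$ be multiplication by the indicator of $[fP]$ on $H^+_g$, and put $S_f=\Lambda^{r/2}J_g^*M_fJ_g\Lambda^{r/2}$. Then $0\leq S_f\leq\Lambda^r\leq\sum_{f'\in F}S_{f'}$. By \eqref{eq:bounds} we can fix $f$ such that $S=S_f$ has $\tr S\geq n^{-r-1}$. Since $r\geq8$,
\[\tr(S(1-e))\leq\tr(\Lambda^r(1-e))\leq(2n^2)^{-(r-2)}\leq\tfrac18\tr S.\]
Suppose that $\ell(\gamma)\leq j'$ and $\|(\pi(\gamma)-1)e\|\leq1/2$. Then
\[\operatorname{Re}\tr(S\pi(\gamma)^{-1})\geq\tfrac12\tr(Se)-\tr(S(1-e))>0.\]
By \eqref{eq:loop}, this nonzero trace equals $\tr\bigl(M_f\gamma^{-1}R(\gamma g,g')R(g',g)\bigr)$. If $R_2$ and $R_1$ are the integral kernels of the last two factors, it is
\[\int_{[fP]}\int_\Omega R_2(\gamma x,y)R_1(y,x)\,d\mu_{g'\xi^+}(y)\,d\mu_{g\xi^+}(x).\]
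Both pairs are good, so there is $x\in[fP]$ with $(x,\gamma x)\in\Delta^r$. By \eqref{eq:chain}, the image $\bar\gamma\in\Gamma$ of $\gamma$ satisfies $f^{-1}\bar\gamma f\in P^{2r+2}$.

Finally let $\gamma_0\in\tGa$ have $\ell(\gamma_0)\leq j$ and $\|(\pi(\gamma_0)-1)e\|\leq1/2$. Apply the last paragraph to $\gamma=\tilde f\gamma_0\tilde f^{-1}$, where $\tilde f$ lifts $f$. This is allowed by Lemma \ref{lem:length}(2). It shows that the image of $\gamma_0$ lies in $P^k$, with $k=2r+2$.
\end{proof}

The restriction on the length leaves enough elements.

\begin{lemma}\label{lem:dense}
There is $j$ such that $\tau(\{\gamma\in\tGa:\ell(\gamma)\leq j\})$ is dense in $b\tGa$.
\end{lemma}
\begin{proof}
Fix a nonempty relatively compact open set $O\subseteq\tG$. By Lemma \ref{lem:length}(1), $\ell$ is bounded on $ODO^{-1}$, say by $j$. It is enough to consider a homomorphism $\sigma\colon\tGa\to L$ with dense image in a compact Lie group. Let $O_1,O_2\subseteq L$ be nonempty open sets, and let $\tGa$ act diagonally on $\tG\times L$ on the left.

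The invariant functions on $\tG\times L$ with $\int_{q(\Gamma)\backslash G}\int_L|\psi|^2<\infty$ form a unitary representation of $\tG$ under right translation. The indicator of the open set $Y=\tGa\cdot(OD\times O_1)$ is a $D$-fixed vector. By Mautner's lemma it is fixed by $N^\pm$, hence by $\tG$. So it depends only on the coordinate in $L$. Being invariant under the dense subgroup $\sigma(\tGa)$, it is constant. Thus $Y$ is conull and meets $O\times O_2$. This gives $\gamma\in\tGa$ with $\ell(\gamma)\leq j$ and $\sigma(\gamma)\in O_2O_1^{-1}$. Every nonempty open subset of $L$ contains a set of the form $O_2O_1^{-1}$.
\end{proof}

\section{The components}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)$ The group $\Gamma$ maps onto a lattice in a simple Lie group of real rank one. By Fujiwara's theorem \cite{fuj}, such a lattice has a homogeneous quasimorphism which is not a homomorphism. Pull it back to $\Gamma$ and apply Lemma \ref{lem:qm}.

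$(2)$ By Lemma \ref{lem:length}(2) there is a set-theoretic section $s\colon\Gamma\to\tGa$ with $\ell\circ s\leq\ell_0$. By Lemma \ref{lem:length}(3), the cocycle $s(\gamma)s(\delta)s(\gamma\delta)^{-1}$ takes values in a finite set $C\subseteq Z$. Put $\theta=(\tau\circ s)^*\colon\Gs\to b\tGa$. The condition $xyz^{-1}\in\tau(C)$ is closed, so it passes from $\Gamma$ to $\Gs$:
\[\theta(g)\theta(h)\theta(gh)^{-1}\in\tau(C)\quad\text{for all }g,h\in\Gs.\]
As $\tau(Z)$ is central, $\theta$ induces a homomorphism $\bar\theta\colon\Gs\to b\tGa/\tau(Z)$.

To see that $\bar\theta$ is onto, take $j$ from Lemma \ref{lem:dense}. By Lemma \ref{lem:length}(3), the elements of $\tGa$ with $\ell\leq j$ lie in $s(\Gamma)C'$ for some finite $C'\subseteq Z$. Hence $b\tGa=\overline{\tau(s(\Gamma))}\,\tau(C')=\theta(\Gs)\tau(C')$.

The kernel of $\bar\theta$ is invariant and of bounded index, so it contains $\Gs^\infty_\emptyset$. Conversely, suppose that $\theta(g)=\tau(z)$ with $z\in Z$. Let $k=k(G,\ell_0+\ell(z^{-1}))$ be given by Theorem \ref{thm:thick}. Let $P\subseteq\Gamma$ be thick, and take the corresponding $\pi$. Since $\pi$ extends continuously to $b\tGa$, the set
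\[\{\gamma\in\Gamma:\|\pi(z^{-1}s(\gamma))-1\|<1/2\}\]
belongs to the type of $g$. By Theorem \ref{thm:thick} it is contained in $P^k$. The number $k$ does not depend on $P$, so $g\in X_\emptyset^k\subseteq\Gs^\infty_\emptyset$ by \eqref{eq:X} and Fact \ref{fact:known}(1). This proves the first isomorphism.

The composite of $\bar\theta$ with the projection to $b\tGa/\overline{\tau(Z)}=b\Gamma$ is the map of Fact \ref{fact:known}(3). So $\bar\theta$ sends $\Gs^{00}_\emptyset$ onto $\overline{\tau(Z)}/\tau(Z)$, which proves the second isomorphism.

$(3)$ The group $Z_0=Z\cap\ker\tau$ has finite index in $Z$, and it acts trivially in every finite dimensional unitary representation of $\tGa$. By Lemma \ref{lem:length}(2) there is $j$ such that every coset of $Z_0$ in $\tGa$ contains an element with $\ell\leq j$. So in Theorem \ref{thm:thick}, with $k=k(G,j)$, we may drop the condition on $\ell$.

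Let $P\subseteq\Gs$ be $A$-definable and $n$-thick. By Frayne's lemma, $\Gs$ embeds elementarily in an ultrapower $\Gamma^I/\mathcal F$. There the formula for $P$ defines an ultraproduct of $n$-thick sets $P_i\subseteq\Gamma$. The representations $\pi_i$ attached to the $P_i$ have bounded dimension. Their limit along $\mathcal F$ is a finite dimensional unitary representation $\pi$ of $\tGa^I/\mathcal F$. Let $H$ be the preimage of $\Gs$ in this group. By {\L}o\'s's theorem and elementarity, the surjection $H\to\Gs$ maps $\{h\in H:\|\pi(h)-1\|<1/2\}$ into $P^k$. Hence $P^k$ contains a Bohr neighbourhood of the abstract group $\Gs$.

Apply Lemma \ref{lem:neumann} with $\Sigma=\Aut(\Gs/A)$ and $Q=P^k$. It gives $\Gs^\infty_A\subseteq P^{2k}$. As $k$ does not depend on $P$, we obtain $\Gs^\infty_A=X_A^{2k}$ from \eqref{eq:X} and Fact \ref{fact:known}(1). So $\Gs^\infty_A$ is type-definable over $A$, and it equals $\Gs^{00}_A$.
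\end{proof}

\begin{example}
The group $Z$ is finite unless $G$ has a simple factor of Hermitian type. So for $n\geq3$ the two components agree, in every expansion and over every parameter set, for all lattices in $\SL_n(\R)$ and for $\SL_n(\Z)\ltimes\Z^n$. The same holds for any extension of such a lattice by a countable amenable normal subgroup. The case $G=1$ includes all the nilpotent and virtually solvable finitely generated groups considered in \cite{bcg}.
\end{example}

\begin{example}
Suppose that $\Gamma$ is finitely generated and has no rank one factor. Then $\tGa$ is finitely generated, and finitely generated linear groups are residually finite. So $\ker\tau$ is the intersection of the finite index subgroups of $\tGa$. By Corollary \ref{cor:class}, the components always agree if and only if this intersection contains a finite index subgroup of $Z$. Deligne \cite{del} proved this for $\Sp_{2n}(\Z)$, $n\geq2$.
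\end{example}

\begin{example}
Let $G$ be simple, of Hermitian type and of real rank at least two, and let $\Gamma$ be a lattice in $\tG$. Then $(\gamma,g)\mapsto(\gamma,\gamma^{-1}g)$ is an isomorphism $\tGa\cong\Gamma\times Z$, and $Z$ is the product of $\Z$ and a finite group. So in the full structure
\[\Gs/\Gs^\infty_\emptyset\cong b\Gamma\times(b\Z/\Z),\qquad\Gs^{00}_\emptyset/\Gs^\infty_\emptyset\cong b\Z/\Z.\]
\end{example}

We leave two questions open. The first is arithmetic, and by Corollary \ref{cor:class} it can now be stated in terms of connected components.

\begin{problem}
Let $\Gamma$ be an irreducible lattice in $G$, where $G$ has real rank at least two. Is $\tau(Z)$ always finite? Equivalently, is $\Gs^\infty_\emptyset=\Gs^{00}_\emptyset$ in the full structure?
\end{problem}

\begin{problem}
Describe $\Gs^{00}_\emptyset/\Gs^\infty_\emptyset$, in the full structure, when $\Gamma$ has a rank one factor.
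\end{problem}

\end{document}
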